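\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ex}{\mathrm e}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bfX}{\mathbf X}
\newcommand{\bfS}{\mathbf S}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfW}{\mathbf W}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfz}{\mathbf z}
\newcommand{\bfTh}{\boldsymbol\Theta}
\newcommand{\bfxi}{\boldsymbol\xi}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\nto}{n\to\infty}
\newcommand{\dy}{\,d(-y^{-\alpha})}
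\allowdisplaybreaks

\begin{document}
\title[Sums and maxima of heavy-tailed time series]{Sums, maxima and norms of heavy-tailed time series: a short proof of joint convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Matsui, Mikosch and Wintenberger on the joint convergence of sums and maxima of a regularly varying stationary sequence with index $\a\in(0,2)\setminus\{1\}$, and of its extension to $\ell^p$-norms. The assumptions and conclusions are unchanged. The proof rests on one algebraic identity, which expands a product over pairs of indices. Applied to a block of observations, the identity gives convergence. Applied to the spectral cluster process, it identifies the limit.
\end{abstract}
\maketitle

\section{Introduction}
Let $(\bfX_t)_{t\in\Z}$ be a strictly stationary sequence in $\R^d$, and let $\bfX$ have the law of $\bfX_0$. We assume that the sequence is {\em regularly varying with index $\a>0$} in the sense of Basrak and Segers \cite{BS}: for all $h\ge0$,
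\begin{equation}\label{eq:rv}
\P\big(x^{-1}(\bfX_t)_{|t|\le h}\in\cdot\,\big|\,|\bfX_0|>x\big)
\stackrel{w}{\rightarrow}\P\big(Y(\bfTh_t)_{|t|\le h}\in\cdot\big)\,,\qquad x\to\infty\,.
\end{equation}
Here $\P(Y>y)=y^{-\a}$ for $y\ge1$, and the {\em spectral tail process} $\bfTh=(\bfTh_t)_{t\in\Z}$ is independent of $Y$ and has $|\bfTh_0|=1$. Let $n\,\P(|\bfX|>a_n)\to1$ and put
\[
\bfS_n=\sum_{t=1}^n\bfX_t\,,\qquad M_n=\max_{1\le t\le n}|\bfX_t|\,,\qquad
\gamma_{n,p}=\Big(\sum_{t=1}^n|\bfX_t|^p\Big)^{1/p}\,,\quad p>\a\,.
\]
For $\a\in(0,2)\setminus\{1\}$, and under a {\em mixing} and an {\em anti-clustering condition}, Matsui et al.\ \cite[Theorems 3.1 and 3.2]{MMW} proved that
\[
a_n^{-1}(\bfS_n,M_n,\gamma_{n,p})\std(\bfxi_\a,\eta_\a,\zeta_{\a,p})\,,\qquad\nto\,,
\]
and computed a transform of the limit. This yields limits for the {\em self-normalized} sums $\bfS_n/M_n$ and $\bfS_n/\gamma_{n,p}$. Subsequent work \cite{FMP,MMW2} builds on this result, and Mikosch and Wintenberger \cite[Chapters 9 and 10]{MW} give a textbook account of the subject.

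Our aim is a simpler proof. The transforms of sums, maxima and norms are all expectations of products $\prod_tf_t$, where $f_t=f(a_n^{-1}\bfX_t)$ and $|f|\le1$. We expand them by the identity
\begin{equation}\label{eq:pairs}
\prod_tf_t-1=\sum_s(f_s-1)+\sum_{s<t}(f_s-1)\,f_{s+1}\cdots f_{t-1}\,(f_t-1)\,.
\end{equation}
The expectation of \eqref{eq:pairs} is a sum over lags, just like the variance of a stationary sum. Regular variation gives the limit at each lag, and the anti-clustering condition is exactly the bound needed to add these limits up. Reading \eqref{eq:pairs} from right to left then puts the resulting series in closed form. Apart from basic facts on weak convergence and transforms, we use only Karamata's theorem and the classical integral \eqref{eq:stableint}.

Section~\ref{sec:prelim} contains the conditions and two auxiliary lemmas. In Section~\ref{sec:main} we prove the limit theorems, first for sums and maxima (Theorem~\ref{th:joint}) and then with $\ell^p$-norms included (Theorem~\ref{th:norms}). The two lemmas are proved in Appendix~\ref{app}.

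\section{Preliminaries}\label{sec:prelim}
Throughout, $\a\in(0,2)\setminus\{1\}$ and $\kappa=\1_{(1,2)}(\a)$, so that $\kappa<\a<\kappa+1$. We fix integers $r_n\to\infty$ with $k_n=[n/r_n]\to\infty$. The letter $c$ stands for constants which may change from line to line.

\subsection{The mixing conditions}
For $\bfu\in\R^d$, $x>0$ and $\la\ge0$ write
\[
\Psi_{n,m}(\bfu,x,\la)=\E\big[\exp\big(i\,a_n^{-1}\bfu^\top\bfS_m-\la\,a_n^{-p}\gamma_{m,p}^p\big)\,\1(M_m\le x\,a_n)\big]\,.
\]
At $\la=0$ this is the {\em hybrid characteristic function} of Chow and Teugels \cite{CT}, and $p$ plays no role. The {\bf mixing condition} of \cite{MMW} reads
\begin{equation}\label{eq:mix}
\Psi_{n,n}(\bfu,x,\la)-\big(\Psi_{n,r_n}(\bfu,x,\la)\big)^{k_n}\to0\,,\qquad\nto\,,\quad\bfu\in\R^d\,,\ x>0\,.
\end{equation}
For sums and maxima it is required only at $\la=0$. When norms are included it is required for all $\la\ge0$.

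\subsection{The anti-clustering condition}
The {\bf anti-clustering condition} of \cite{MMW}, which goes back to Bartkiewicz et al.\ \cite{BJMW}, is
\begin{equation}\label{eq:ac}
\lim_{k\to\infty}\limsup_{\nto}\,n\sum_{j=k}^{r_n}\E\big[(|a_n^{-1}\bfX_0|\wedge1)\,(|a_n^{-1}\bfX_j|\wedge1)\big]=0\,.
\end{equation}

\subsection{Regular variation and the spectral cluster process}
Give the space of sequences $\bfz=(\bfz_t)\in(\R^d)^\Z$ the product topology. Write $\|\bfz\|_q=(\sum_t|\bfz_t|^q)^{1/q}$ and $\|\bfz\|_\infty=\sup_t|\bfz_t|$, and put
\[
(T^s\bfz)_t=\bfz_{s+t}\,,\qquad w_t(\bfz)=|\bfz_t|\wedge1\,,\qquad v(\bfz)=|\bfz_0|^{\kappa+1}\wedge|\bfz_0|^\kappa\,.
\]
We define measures $\nu_n$ and $\nu$ on this space through their integrals:
\[
\nu_n(G)=n\,\E\big[G\big((a_n^{-1}\bfX_t)_{t\in\Z}\big)\big]\,,\qquad
\nu(G)=\int_0^\infty\E[G(y\,\bfTh)]\dy\,.
\]
Each $\nu_n$ is shift invariant, and the sum in \eqref{eq:ac}, including the factor $n$, equals $\sum_{j=k}^{r_n}\nu_n(w_0w_j)$. The measure $\nu$ is carried by $\{\bfz_0\ne{\bf0}\}$, and $\nu(|\bfz_t|=\rho)=0$ for all $t\in\Z$ and $\rho>0$.

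Relation \eqref{eq:rv} says that, for each $\vep>0$, the restriction of $\nu_n$ to $\{|\bfz_0|>\vep\}$ converges weakly to that of $\nu$. The next lemma removes this restriction.

\begin{lemma}\label{lem:conv}
Let $G$ be a Borel function which is $\nu$-a.e.\ continuous. If $|G|\le c\,v$, or if $|G|\le c\,w_0w_j$ for some $j\in\Z$, then $\nu(|G|)<\infty$ and $\nu_n(G)\to\nu(G)$.
\end{lemma}

The second lemma describes $\nu$ in terms of clusters.

\begin{lemma}\label{lem:cluster}
Assume \eqref{eq:ac}. Then $\sum_{j\in\Z}\nu(w_0w_j)<\infty$ and $\|\bfTh\|_\a<\infty$ a.s. The {\em spectral cluster process} $\bfQ=\bfTh/\|\bfTh\|_\a$ satisfies $\E[\|\bfQ\|_1^\a]<\infty$, and
\begin{equation}\label{eq:cluster}
\nu(G)=\int_0^\infty\E\Big[\sum_{s\in\Z}G(y\,T^s\bfQ)\Big]\dy
\end{equation}
for each non-negative or $\nu$-integrable Borel function $G$ vanishing on $\{\bfz_0={\bf0}\}$.
\end{lemma}

These properties of $\bfQ$ are known. For the summability of $\bfTh$ and formulas of the type \eqref{eq:cluster}, see Jan\ss en \cite{Jan} and Planini\'c and Soulier \cite[Section 3]{PS}. The moment bound appears in \cite{MMW}. We give direct proofs of all of them.

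Set $\bfW=\sum_{t\in\Z}\bfQ_t$. Since $0<\|\bfQ\|_\infty\le1$, we have
\[
\theta:=\E[\|\bfQ\|_\infty^\a]=\P(Y\|\bfQ\|_\infty>1)\in(0,1]\,.
\]
Let $\widetilde\bfQ$ have the law of $\bfQ/\|\bfQ\|_\infty$ given $Y\|\bfQ\|_\infty>1$, and put $\widetilde\bfW=\sum_t\widetilde\bfQ_t$. Then, for bounded Borel $h$,
\begin{equation}\label{eq:tilde}
\theta\,\E[h(\widetilde\bfW)]=\E\big[\|\bfQ\|_\infty^\a\,h(\bfW/\|\bfQ\|_\infty)\big]\,.
\end{equation}

\section{Joint limits of sums, maxima and norms}\label{sec:main}
\subsection{Sums and maxima}
Stable limits for dependent sums have been obtained through point processes, as in Davis and Hsing \cite{DH}, and through characteristic functions of blocks, as in Jakubowski \cite{Jak} and in \cite{BJMW,MMW}. We take the second route. The following is Theorem 3.1 of \cite{MMW}.

\begin{theorem}\label{th:joint}
Let $(\bfX_t)$ be stationary and regularly varying with index $\a\in(0,2)\setminus\{1\}$, with $\E[\bfX]={\bf0}$ if $\a>1$. Suppose that \eqref{eq:mix} with $\la=0$ and \eqref{eq:ac} hold for the same $(r_n)$. Then
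\[
a_n^{-1}(M_n,\bfS_n)\std(\eta_\a,\bfxi_\a)\,,\qquad\nto\,.
\]
Here $\P(\eta_\a\le x)=\ex^{-\theta x^{-\a}}$ for $x>0$, so that $\theta>0$ is the extremal index of $(|\bfX_t|)$. The vector $\bfxi_\a$ is $\a$-stable with characteristic function
\begin{equation}\label{eq:phi}
\varphi(\bfu)=\exp\big(-c_\a\,\sigma^\a(\bfu)\,\big(1-i\,\beta(\bfu)\tan(\a\pi/2)\big)\big)\,,
\end{equation}
where $c_\a=\Gamma(2-\a)\cos(\a\pi/2)/(1-\a)$ and, with $0/0=0$,
\[
\sigma^\a(\bfu)=\E\big[|\bfu^\top\bfW|^\a\big]\,,\qquad
\beta(\bfu)=\frac{\E\big[(\bfu^\top\bfW)_+^\a-(\bfu^\top\bfW)_-^\a\big]}{\sigma^\a(\bfu)}\,.
\]
The joint law is determined by the following formulas, valid for $\bfu\in\R^d$ and $x>0$:
\begin{align}
&\E\big[\ex^{i\bfu^\top\bfxi_\a}\1(\eta_\a\le x)\big]\notag\\
&\qquad=\varphi(\bfu)\exp\Big(-\int_0^\infty\E\big[\ex^{iy\bfu^\top\bfW}\1(y\|\bfQ\|_\infty>x)\big]\dy\Big)\label{eq:hyb1}\\
&\qquad=\varphi(\bfu)\,\ex^{-\theta x^{-\a}}\exp\Big(-\theta\int_x^\infty\E\big[\ex^{iy\bfu^\top\widetilde\bfW}-1\big]\dy\Big)\,.\label{eq:hyb2}
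\end{align}
\end{theorem}

\begin{remark}
The proof in \cite{MMW} approximates the transform of a long block by the increment between the transforms of blocks of lengths $k-1$ and $k$. After the error terms are estimated, the increment is split in two. One part is handled by the stable limit theorem for iid copies of $\bfS_k$, and the other by vague convergence. Each part then needs a limit in $k$ and a further telescoping argument to reach $\bfQ$. The expansion \eqref{eq:pairs} is exact and treats both parts at once, so these steps are not needed.

The closest precursor of our argument is the proof of Theorem 3.1 in \cite{BJMW}. There, telescoping produces a product of two factors of the form $1-\ex^{i(\cdot)}$, which is bounded by anti-clustering. We owe this idea to that paper, where such products serve as error terms. Here they are the main terms.
\end{remark}

Both theorems of this section follow from one limit relation for blocks.

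\begin{proposition}\label{pr:block}
Assume \eqref{eq:ac}, and $\E[\bfX]={\bf0}$ if $\a>1$. Let $f:\R^d\to\mathbb C$ be a Borel function with $|f|\le1$ which is continuous off finitely many spheres centered at the origin. Suppose that, for some $\bfu\in\R^d$, $f(\bfb)=\ex^{i\bfu^\top\bfb}$ in a neighborhood of $\bfb={\bf0}$. Then, as $\nto$,
\begin{multline}\label{eq:block}
k_n\Big(\E\Big[\prod_{t=1}^{r_n}f(a_n^{-1}\bfX_t)\Big]-1\Big)\\
\to\Lambda(f):=\int_0^\infty\E\Big[\prod_{t\in\Z}f(y\bfQ_t)-1-i\kappa y\,\bfu^\top\bfW\Big]\dy\,,
\end{multline}
and the double integral converges absolutely.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:joint}]
Take $f(\bfb)=\ex^{i\bfu^\top\bfb}\1(|\bfb|\le x)$. The expectation on the left of \eqref{eq:block} is then $\Psi_{n,r_n}(\bfu,x,0)$. Hence \eqref{eq:mix} gives $\Psi_{n,n}(\bfu,x,0)\to\ex^{\Lambda(f)}$, where
\begin{align*}
\Lambda(f)&=\int_0^\infty\E\big[\ex^{iy\bfu^\top\bfW}-1-i\kappa y\,\bfu^\top\bfW\big]\dy\\
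&\qquad-\int_0^\infty\E\big[\ex^{iy\bfu^\top\bfW}\1(y\|\bfQ\|_\infty>x)\big]\dy\,.
\end{align*}
For real $b$ we have the classical formula (see Sato \cite[Lemma 14.11]{Sato})
\begin{equation}\label{eq:stableint}
\int_0^\infty(\ex^{iyb}-1-i\kappa yb)\dy=-c_\a\big(|b|^\a-i\,(b_+^\a-b_-^\a)\tan(\a\pi/2)\big)\,.
\end{equation}
Since $\E[|\bfW|^\a]<\infty$, Fubini's theorem shows that the first integral in $\Lambda(f)$ is the exponent in \eqref{eq:phi}. In the second integral, take $y\|\bfQ\|_\infty$ as the new variable and use \eqref{eq:tilde}. It becomes $\theta\int_x^\infty\E[\ex^{iy\bfu^\top\widetilde\bfW}]\dy$. Thus $\ex^{\Lambda(f)}$ equals both \eqref{eq:hyb1} and \eqref{eq:hyb2}, and it is continuous in $\bfu$ by dominated convergence.

It remains to pass from transforms to laws. The choice $\bfu={\bf0}$ gives $\P(M_n\le xa_n)\to\ex^{-\theta x^{-\a}}$. For fixed $x$, the measures $\P(a_n^{-1}\bfS_n\in\cdot\,,M_n\le xa_n)$ are tight by L\'evy's continuity theorem. As $x$ may be taken large, the pairs $a_n^{-1}(M_n,\bfS_n)$ are tight.

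Let $(\eta_\a,\bfxi_\a)$ be any subsequential limit. Then $\eta_\a$ has no atoms, so \eqref{eq:hyb1} holds. This determines the measure $\P(\bfxi_\a\in\cdot\,,\eta_\a\le x)$ for every $x$, and therefore the whole sequence converges. Letting $x\to\infty$ in \eqref{eq:hyb2} shows that $\bfxi_\a$ has characteristic function $\varphi$. The exponent in \eqref{eq:phi} is positively homogeneous of degree $\a$, so $\bfxi_\a$ is $\a$-stable (possibly degenerate).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:block}]
For a sequence $\bfz$ write $f_t=f(\bfz_t)$, and set
\[
g_0(\bfz)=f_0-1-i\kappa\,\bfu^\top\bfz_0\,,\qquad
g_j(\bfz)=(f_0-1)\,f_1\cdots f_{j-1}\,(f_j-1)\,,\quad j\ge1\,.
\]
These functions are $\nu$-a.e.\ continuous, and $g_j$ vanishes if $\bfz_0={\bf0}$ or $\bfz_j={\bf0}$. The assumptions on $f$ give $|f_t-1|\le c\,w_t$ and
\begin{equation}\label{eq:bounds}
|g_0|\le c\,v\,,\qquad|g_j|\le c\,w_0w_j\,,\quad j\ge1\,,
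\end{equation}
with $c$ independent of $j$. If $\|\bfz\|_1<\infty$, then $\sum_t|f_t-1|<\infty$, and we may telescope in both directions:
\[
\prod_tf_t-1=\sum_s(f_s-1)\prod_{t>s}f_t\,,\qquad
\prod_{t>s}f_t=1+\sum_{t>s}f_{s+1}\cdots f_{t-1}(f_t-1)\,.
\]
Together these give \eqref{eq:pairs}, with absolutely convergent series. Subtracting the linear term, we obtain
\begin{equation}\label{eq:identity}
\prod_{t\in\Z}f(\bfz_t)-1-i\kappa\,\bfu^\top\sum_{t\in\Z}\bfz_t=\sum_{j\ge0}\sum_{s\in\Z}g_j(T^s\bfz)\,.
\end{equation}

First apply \eqref{eq:identity} to the block $a_n^{-1}(\bfX_1,\ldots,\bfX_{r_n})$, padded with zeros. Only the terms with $1\le s\le r_n-j$ contribute, and the linear term on the left has mean zero. By stationarity,
\[
k_n\Big(\E\Big[\prod_{t=1}^{r_n}f(a_n^{-1}\bfX_t)\Big]-1\Big)
=\frac{k_nr_n}{n}\sum_{j=0}^{r_n-1}\Big(1-\frac j{r_n}\Big)\nu_n(g_j)\,.
\]
We have $k_nr_n/n\to1$, and $\nu_n(g_j)\to\nu(g_j)$ for each $j$ by Lemma~\ref{lem:conv}. By \eqref{eq:bounds}, the terms with $j\ge k\ge1$ contribute at most $c\sum_{j=k}^{r_n}\nu_n(w_0w_j)$ in modulus. By \eqref{eq:ac}, this bound tends to zero as $\nto$ and then $k\to\infty$. Moreover, $\sum_j\nu(|g_j|)<\infty$ by \eqref{eq:bounds} and Lemmas~\ref{lem:conv} and~\ref{lem:cluster}. So the right-hand side converges to $\sum_{j\ge0}\nu(g_j)$.

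Now apply \eqref{eq:cluster} to each $g_j$, and then \eqref{eq:identity} to $\bfz=y\bfQ$:
\[
\sum_{j\ge0}\nu(g_j)=\int_0^\infty\E\Big[\sum_{j\ge0}\sum_{s\in\Z}g_j(y\,T^s\bfQ)\Big]\dy=\Lambda(f)\,.
\]
With $|g_j|$ in place of $g_j$, the middle expression equals $\sum_j\nu(|g_j|)<\infty$. This justifies the interchange of sums and integrals and proves absolute convergence.
\end{proof}

\subsection{Sums, maxima and $\ell^p$-norms}
We turn to Theorem 3.2 of \cite{MMW}. Its original proof introduces auxiliary Fr\'echet variables and reruns the argument for an enlarged regularly varying sequence. Here a change of $f$ is enough.

\begin{theorem}\label{th:norms}
Let $p>\a$. In addition to the conditions of Theorem~\ref{th:joint}, suppose that \eqref{eq:mix} holds for all $\la>0$. Then
\[
a_n^{-1}(\bfS_n,M_n,\gamma_{n,p})\std(\bfxi_\a,\eta_\a,\zeta_{\a,p})\,,\qquad\nto\,,
\]
and the limit law is determined by the following formula, valid for $\bfu\in\R^d$ and $x,\la>0$:
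\begin{multline}\label{eq:triple}
\E\big[\ex^{i\bfu^\top\bfxi_\a-\la\zeta_{\a,p}^p}\1(\eta_\a\le x)\big]\\
=\exp\Big(\int_0^\infty\E\Big[\ex^{iy\bfu^\top\bfW-\la y^p\|\bfQ\|_p^p}\,\1(y\|\bfQ\|_\infty\le x)-1-i\kappa y\,\bfu^\top\bfW\Big]\dy\Big)\,.
\end{multline}
\end{theorem}

\begin{proof}
Put $h_\vep(\bfb)=|\bfb|^p\1(|\bfb|\le\vep)$ and
\[
f(\bfb)=\ex^{i\bfu^\top\bfb-\la|\bfb|^p}\1(|\bfb|\le x)\,,\qquad f_\vep=f\,\ex^{\la h_\vep}\,.
\]
Proposition~\ref{pr:block} applies to $f_\vep$. Since $|f|,|f_\vep|\le1$, we have
\[
\Big|\prod_tf(\bfz_t)-\prod_tf_\vep(\bfz_t)\Big|\le\la\sum_th_\vep(\bfz_t)\,.
\]
So replacing $f_\vep$ by $f$ changes the two sides of \eqref{eq:block} by at most $\la$ times
\[
n\,\E[h_\vep(a_n^{-1}\bfX)]\qquad\text{and}\qquad\int_0^\infty\E\Big[\sum_th_\vep(y\bfQ_t)\Big]\dy\,,
\]
respectively. The second quantity equals $\a\,\vep^{p-\a}/(p-\a)$ because $\|\bfQ\|_\a=1$. The first converges to the same number by Karamata's theorem, stated in \eqref{eq:kar} below. Letting $\vep\downarrow0$ proves \eqref{eq:block} for $f$. By \eqref{eq:mix}, $\Psi_{n,n}(\bfu,x,\la)$ therefore converges to $\ex^{\Lambda(f)}$, which is the right-hand side of \eqref{eq:triple}.

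The triples are tight by Theorem~\ref{th:joint}, \eqref{eq:kar} and Markov's inequality:
\[
\P(\gamma_{n,p}>Ka_n)\le\P(M_n>xa_n)+K^{-p}\,n\,\E[h_x(a_n^{-1}\bfX)]\,.
\]
Since $\eta_\a$ has no atoms, every subsequential limit satisfies \eqref{eq:triple}. By the uniqueness theorem for Fourier--Laplace transforms, this determines its law.
\end{proof}

\appendix
\section{Proofs of the auxiliary results}\label{app}
We use Karamata's theorem (see Bingham et al.\ \cite[Sections 1.5 and 1.6]{BGT}) in the following form: for $x>0$ and $0\le q'<\a<q$,
\begin{equation}\label{eq:kar}
\begin{aligned}
n\,\E\big[|a_n^{-1}\bfX|^q\,\1(|\bfX|\le xa_n)\big]&\to\frac{\a}{q-\a}\,x^{q-\a}\,,\\
n\,\E\big[|a_n^{-1}\bfX|^{q'}\1(|\bfX|>xa_n)\big]&\to\frac{\a}{\a-q'}\,x^{q'-\a}\,.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $A_\vep=\{\vep<|\bfz_0|\le1/\vep\}$ for $0<\vep<1$. The function $G\1_{A_\vep}$ is bounded and $\nu$-a.e.\ continuous. Hence \eqref{eq:rv} gives $\nu_n(G\1_{A_\vep})\to\nu(G\1_{A_\vep})$, and the same holds for $|G|$.

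By \eqref{eq:kar} with $q=\kappa+1$ and $q'=\kappa$, the sequence $(\nu_n(v))$ is bounded and
\[
\lim_{\vep\downarrow0}\limsup_{\nto}\nu_n(v\1_{A_\vep^c})=0\,.
\]
Since $w_0^2\le v$, the Cauchy--Schwarz inequality and stationarity give
\[
\nu_n(w_0w_j\1_{A_\vep^c})^2\le\nu_n(v\1_{A_\vep^c})\,\nu_n(v)\,.
\]
So, under either hypothesis, $(\nu_n(|G|))$ is bounded and $\lim_\vep\limsup_n\nu_n(|G|\1_{A_\vep^c})=0$. As $\vep\downarrow0$, the sets $A_\vep$ increase to $\{\bfz_0\ne{\bf0}\}$, which carries $\nu$. Monotone convergence gives $\nu(|G|)<\infty$, and $\nu_n(G)\to\nu(G)$ follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Fix $t\in\Z$ and let $H=K\,w_0w_t$, with $K$ bounded and continuous. By stationarity, $\nu_n(H)=\nu_n(H\circ T^{-t})$. Lemma~\ref{lem:conv} applies to both sides and gives
\begin{equation}\label{eq:shift}
\nu(H)=\nu(H\circ T^{-t})\,.
\end{equation}
Both sides are integrals of $K$ against finite measures, which must then coincide. So \eqref{eq:shift} holds for every Borel $H\ge0$ that vanishes where $w_0w_t=0$. This is a form of the time-change formula of \cite{BS}.

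For $m\ge k$, Lemma~\ref{lem:conv} gives
\[
\sum_{j=k}^m\nu(w_0w_j)\le\limsup_{\nto}\sum_{j=k}^{r_n}\nu_n(w_0w_j)\,,
\]
and the right-hand side is finite for large $k$ by \eqref{eq:ac}. Each $\nu(w_0w_j)$ is finite, and $\nu(w_0w_{-j})=\nu(w_0w_j)$ by \eqref{eq:shift}. Hence $\sum_{j\in\Z}\nu(w_0w_j)<\infty$. Because
\[
\E[|\bfTh_j|^\a\wedge1]=\nu(|\bfz_0|>1,|\bfz_j|>1)\le\nu(w_0w_j)\,,
\]
we conclude that $1\le\|\bfTh\|_\a<\infty$ a.s.

Next let $G\ge0$ vanish on $\{\bfz_0={\bf0}\}$. Apply \eqref{eq:shift} to $H_t(\bfz)=G(\bfz)\,|\bfz_t|^\a/\|\bfz\|_\a^\a$, read as $0$ if $\|\bfz\|_\a\in\{0,\infty\}$. Taking $y\|\bfTh\|_\a$ as the new variable, we get
\[
\nu(H_t)=\E\Big[\int_0^\infty\frac{G(y\,T^{-t}\bfTh)}{\|\bfTh\|_\a^\a}\dy\Big]
=\E\Big[\int_0^\infty G(y\,T^{-t}\bfQ)\dy\Big]\,.
\]
Since $\sum_tH_t=G$ holds $\nu$-a.e., summation over $t$ proves \eqref{eq:cluster}. The integrable case follows by linearity.

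Finally, apply \eqref{eq:cluster} to $G=w_0w_j$ and sum over $j$:
\begin{align*}
\infty>\sum_{j\in\Z}\nu(w_0w_j)&=\int_0^\infty\E\Big[\Big(\sum_{t\in\Z}\big(|y\bfQ_t|\wedge1\big)\Big)^2\Big]\dy\\
&\ge\int_0^\infty\P(y\|\bfQ\|_1>1)\dy=\E[\|\bfQ\|_1^\a]\,.\qedhere
\end{align*}
\end{proof}

\end{document}
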